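\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hl}{\hat\lambda}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{\Large{\bf The Hirota equation for string theory in $AdS_5\times S^5$ to all orders in worldsheet perturbation theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the T-system of the pure spinor string on $AdS_5\times S^5$ to all orders in the large radius expansion. The fusion of line operators had previously given it to first order. We show that the transfer matrix in the fundamental representation is free of anomalies: it is BRST invariant, it is conserved, and it forms a commuting family. We then show that commutativity and the classical $r$-matrix fix the singularities of fusion exactly. This yields renormalized transfer matrices for all finite-dimensional representations with rectangular Young diagrams, and the Hirota equation follows as an operator identity. Quantum integrability is not assumed.
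\end{abstract}

\section{Introduction}

Planar $\mathcal{N}=4$ SYM is dual to free type IIB string theory on $AdS_5\times S^5$ \cite{Maldacena}, and integrability has been the main tool for studying both sides \cite{Review}. The spectrum is believed to be governed by a Y-system \cite{GKV}, or equivalently by a T-system, also called the Hirota equation. Together with analyticity conditions, these equations lead to the quantum spectral curve \cite{QSC}. They were derived from the Thermodynamic Bethe Ansatz \cite{TBA}, which starts from the quantum integrability of the string and from the string hypothesis.

Benichou proposed a direct worldsheet derivation \cite{Ben1,Ben2}, in which the T-functions are transfer matrices and their product is the fusion of line operators. He obtained the T-system to first order in the semi-classical expansion. To our knowledge this has remained the best result of its kind for the $AdS_5\times S^5$ string.

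Several related results are known. Berkovits showed that the pure spinor sigma model and its first non-local charge are BRST invariant to all orders \cite{Berk1}. Mikhailov and Sch\"afer-Nameki showed that the transfer matrix has no logarithmic divergence at one loop, and computed its fusion at tree level \cite{MSN1,MSN2}. Puletti deduced contour independence at one loop from BRST invariance, and argued that it should persist at higher orders \cite{Puletti}. Exact functional relations between line operators are available in rational conformal field theories and their perturbations \cite{BLZ,Runkel,ARW}. Anomalies of Wilson lines have also been analysed in four-dimensional Chern--Simons theory \cite{CWY}, which reproduces the classical pure spinor model \cite{BP}.

In this paper we construct the quantum transfer matrices of the interacting sigma model, and derive their commutativity and the Hirota equation, to all orders in perturbation theory.

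\section{Strategy of the proof}

Let $R$ be the radius of the target space in string units, and let $y$ be the spectral parameter of the flat connection $A(y)$ given in \eqref{Lax}. We set
\begin{equation}\label{defv}
\hbar=\frac{2\pi i}{R^2},\qquad v=\frac{1}{1-y^4}.
\end{equation}
In terms of the Zhukovsky variable $x=(1+y^2)/(1-y^2)$ one has $4v-2=x+1/x$. We denote by $V=\mathbb{C}^{4|4}$ the fundamental representation of $su(2,2|4)$, and by $V_{a,s}\subset V^{\otimes as}$ the representation whose Young diagram has $a$ rows and $s$ columns.

\paragraph{The result.} {\it There exist renormalized line operators $\T_{a,s}$ and a spectral parameter $u=\frac{2}{\hbar}(v+O(\hbar))$ with the following properties, to all orders in $\hbar$ and for $y^4\neq0,1,\infty$.
\begin{enumerate}
\item The classical limit of $\T_{a,s}$ is the transfer matrix of $A(y)$ in the representation $V_{a,s}$, defined as in \eqref{dressed}. One has $\T_{0,s}=\T_{a,0}=1$, and $\T_{a,s}=0$ when $a,s\geq5$.
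\item The operators $\T_{a,s}(u)$ commute with the BRST charge, with the worldsheet Hamiltonian and with one another.
\item For all $a,s\geq1$,
\begin{equation}\label{Hirota}
\T_{a,s}(u+1)\T_{a,s}(u-1)=\T_{a+1,s}(u)\T_{a-1,s}(u)+\T_{a,s+1}(u)\T_{a,s-1}(u).
\end{equation}
\end{enumerate}}

The equation of \cite{Ben1,Ben2} is \eqref{Hirota} written for the operators $\T_{a,s}(u+s-a)$. The corrections to $u=2v/\hbar$ can be absorbed locally in a finite renormalization of $y$.

The difficulty is that the fusion of two lines involves the ratio $\hbar/(v-v')$, which is of order one in \eqref{Hirota}. We therefore need an argument that controls all orders at once. It has three steps. First, BRST cohomology shows that the fundamental line can be quantized and that two such lines commute. Second, commutativity forces the matrix that exchanges two fundamental lines to have a single simple pole, located at $u'-u=2$. Third, this pole defines an action of the degenerate affine Hecke algebra on fused lines, and \eqref{Hirota} follows from a known identity between its modules.

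We use three inputs from field theory. The first is the result of \cite{Berk1} that the sigma model can be renormalized while preserving its global and gauge symmetries and a nilpotent BRST charge. The second is the locality of renormalization, in the form recalled in section \ref{sec:ren}. The third is the tree-level $(r,s)$ algebra \cite{MSN2,Magro,Ben1}. As usual in algebraic renormalization, all statements concern formal power series in $\hbar$.

\section{Quantum line operators in the pure spinor string}

\subsection{The flat connection in the fundamental representation}

We complexify all algebras. The $\mathbb{Z}_4$ grading of $gl(4|4)$ is defined by $\Omega(M)=-\Sigma M^{st}\Sigma^{-1}$, where $\Sigma$ is block diagonal with two symplectic blocks. Under the gauge group $G_0=Sp(4)\times Sp(4)$, the graded components of $psl(4|4)$ are
\begin{equation}
\g_0=(10,1)\oplus(1,10),\qquad \g_1\simeq\g_3\simeq(4,4),\qquad \g_2=(5,1)\oplus(1,5).
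\end{equation}
The algebra $gl(4|4)$ also contains the identity and $B=\mathrm{diag}(1_4,-1_4)$, both of grade two. We write $M^c=\frac18\mathrm{tr}\,M$ for the component of $M$ along the identity.

Let $J_k$ and $\bar J_k$ be the components of $g^{-1}\partial g$ and $g^{-1}\bar\partial g$ in $\g_k$, and let $\nabla=\partial+[J_0,\cdot\,]$. In the conventions of \cite{Ben1} the action is
\begin{equation}\label{action}
S=\frac{R^2}{2\pi}\int d^2z\ \mathrm{STr}\left(\tfrac12J_2\bar J_2+\tfrac34J_3\bar J_1+\tfrac14J_1\bar J_3+w\bar\nabla\lambda+\hat w\nabla\hl-N\hat N\right),
\end{equation}
with $N=-\{w,\lambda\}$ and $\hat N=-\{\hat w,\hl\}$. The pure spinor constraints on $\lambda\in\g_1$ and $\hl\in\g_3$ say that the matrices $\lambda^2$ and $\hl^2$ are multiples of the identity. These multiples are generically non-zero. The two ghost numbers are conserved separately.

The BRST transformations are $Qg=g(\lambda+\hl)$, $Qw=-J_3$, $Q\hat w=-\bar J_1$ and $Q\lambda=Q\hl=0$, with an anticommuting parameter understood. Using the equation of motion $\nabla\hl=[N,\hl]$, they give
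\begin{align}\label{QJ}
QJ_0&=[J_3,\lambda]+[J_1,\hl], & QJ_1&=\nabla\lambda+[J_2,\hl],\nonumber\\
QJ_2&=[J_1,\lambda]+[J_3,\hl], & QJ_3&=[J_2,\lambda]+[N,\hl].
\end{align}
The connection \cite{Vallilo}
\begin{align}\label{Lax}
A(y)={}&\left(J_0+yJ_1+y^2J_2+y^3J_3+(y^4-1)N\right)dz\nonumber\\
&+\left(\bar J_0+y^{-3}\bar J_1+y^{-2}\bar J_2+y^{-1}\bar J_3+(y^{-4}-1)\hat N\right)d\bar z
\end{align}
is flat in $psl(4|4)$, and $Q$ acts on it as a gauge transformation with parameter $\Lambda=y\lambda+y^{-1}\hl$ \cite{Berk2}.

The space $V$ only carries a representation of the central extension $sl(4|4)$. The brackets $[\g_1,\g_1]$ and $[\g_3,\g_3]$ acquire central terms there, so that
\begin{align}
dA+A\wedge A&=(y^{-2}O_1+y^2O_3)\,dz\wedge d\bar z,\label{curv}\\
QA&=d\Lambda+[A,\Lambda]-y^2\,b\,dz-y^{-2}\,\bar b\,d\bar z.\label{QA}
\end{align}
Here $O_k=[J_k,\bar J_k]^c$ and $b=([J_1,\lambda]+[J_3,\hl])^c$, and $\bar b$ is obtained from $b$ by $J\to\bar J$. Comparing the two equations gives $QO_3=\bar\partial b$ and $QO_1=-\partial\bar b$. From \eqref{QJ} and $\bar\partial\lambda^2=\partial\hl^2=0$ we also find, with non-zero coefficients,
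\begin{equation}\label{descent}
Qb\propto\partial_\sigma\lambda^2,\qquad Q\bar b\propto\partial_\sigma\hl^2 .
\end{equation}

The classical transfer matrix at time $\tau_0$ must therefore include a scalar factor:
\begin{equation}\label{dressed}
\mathrm{STr}\,P\exp\left(-\oint A(y)\right)\ \exp\left(\frac12\int\mathrm{sgn}(\tau-\tau_0)\,(\kappa_1O_1+\kappa_3O_3)\,dz\wedge d\bar z\right).
\end{equation}
We take $(\kappa_1,\kappa_3)=(y^{-2},y^2)$ for $V$, and $as$ times these values for $V_{a,s}$. The worldsheet is oriented so that the second factor cancels the curvature \eqref{curv}. It then also cancels the last two terms of \eqref{QA}, so \eqref{dressed} is conserved and BRST invariant.

The second factor has a simple quantum definition. By the Maurer--Cartan equation, $O_1+O_3$ is proportional to the curvature of the abelian connection $(g^{-1}dg)^c$, where $g$ is lifted to $SL(4|4)$. We define its contribution as a Wilson line of this connection. For $O_1-O_3$, let $S_\alpha$ be the renormalized action evaluated on $e^{-\alpha B}ge^{\alpha B}$. It has the same symmetries as $S$, since it is the same theory in different variables. From \eqref{action},
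\begin{equation}
\partial_\alpha S_\alpha\big|_{\alpha=0}\ \propto\ \frac1\hbar\int d^2z\,(O_1-O_3)
\end{equation}
at leading order, with a non-zero coefficient. We define the contribution of $O_1-O_3$ by using $S_{\alpha/2}$ on one side of the line and $S_{-\alpha/2}$ on the other, where $\alpha$ is the appropriate fixed multiple of $\hbar(\kappa_1-\kappa_3)$.

Thus \eqref{dressed} is a line operator of the original theory, across which $g$ jumps by an outer automorphism. BRST invariance is exact away from the line, and the parameters $\kappa=(\kappa_1,\kappa_3)$ of successive lines add exactly.

\subsection{Renormalization and fusion}\label{sec:ren}

We need a class of line operators that is closed under renormalization and fusion. A {\it line} $L$ consists of two numbers $\kappa$, a finite-dimensional superspace $W$ carrying a representation of $G_0$, and a gauge-covariant connection $J_0+X\cdot K$ on $W$. Here $K$ runs over the covariant operators of dimension one and ghost number zero. These are $J_k$ and $\bar J_k$ for $k=1,2,3$, together with the $SO(10)$ currents and ghost number currents of the two pure spinors. The matrices $X$ and the generators of $G_0$ are called the {\it couplings}. The renormalized version of \eqref{dressed} is denoted by $\T[L]$.

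We use a covariant background field scheme with no mass parameter other than the renormalization scale. The quantum action principle \cite{PS} and the operator product expansion then have the following consequences.

\paragraph{Characters.} At each order in $\hbar$, the counterterms are non-commutative polynomials in the couplings. Their coefficients depend polynomially on $\kappa$ and do not depend on $W$; we call such expressions universal. The counterterms are covariant and supported on the line, so they do not change $\kappa$. At fixed $\kappa$, the operator $\T[L]$ is therefore linear in the {\it character} of $L$, that is in the supertraces of all products of couplings. In particular it is invariant under conjugation, and additive when the couplings are block triangular.

Conversely, $\T[L]$ determines the character. Suppose that two characters first differ at order $\hbar^n$. At that order the operators differ by the classical expansion of a Wilson loop, with the difference of the characters as coefficients. Each coefficient is isolated by differentiating with respect to the currents at distinct points of the contour. In this argument we let $g$ be periodic up to a global symmetry, so that the currents at fixed time can be varied independently. The identities derived below are local and hold in these sectors as well.

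\paragraph{Ward identities.} The BRST variation of $\T[L]$ is the integral of a local operator inserted on the line, of dimension one and ghost number one. Likewise $\partial_{\tau_0}\T[L]$ is the integral of an operator of dimension two, neutral under both ghost numbers. We call $L$ {\it invariant}, respectively {\it conserved}, if this operator is a total derivative.

Total derivatives can be used in a unique way to remove the terms $\nabla\lambda$ and $\bar\nabla\hl$ in the first case, and the derivatives of the operators $K$ in the second. The remaining coefficients are universal. Invariance and conservation are thus universal relations among the couplings, and they pass to quotients of $W$.

\paragraph{Fusion.} Two lines at a distance $\epsilon$ can be expanded as a single line on $W\otimes W'$ with parameters $\kappa+\kappa'$. Besides the operators $K$, the expansion may contain irrelevant operators and a field-independent matrix $m/\epsilon$. All coefficients are polynomial in $\log\epsilon$ at each order.

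If both lines are conserved, differentiating the expansion with respect to $\epsilon$ must insert a total derivative. At the lowest order where $m$ occurs, this gives $\partial_\epsilon(m/\epsilon)=0$, hence $m=0$. The irrelevant operators then drop out as $\epsilon\to0$. Since the product does not depend on $\epsilon$, we may set the logarithms to zero. We obtain a line $L\star L'$ with
\begin{equation}\label{fusion}
\T[L]\,\T[L']=\T[L\star L'].
\end{equation}
Its couplings are universal and equal to $X\otimes1+1\otimes X'+O(\hbar)$. This is the deformed coproduct of \cite{MSN2}, continued to all orders. By universality, a matrix that intertwines two lines still does so after fusion with a third one. Since the Ward identities are local, $L\star L'$ is invariant and conserved if $L$ and $L'$ are. At order $\hbar$ a single propagator joins two lines, so the correction due to a multiple fusion is a sum of two-body terms. We will not assume that $\star$ is associative.

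\subsection{Absence of anomalies}

Consider a classical fundamental line, or a tensor product of such lines. Let $\cO^p_d$ be the space of gauge-covariant insertions of ghost number $p$ and dimension $d$. They take values in $\End W$, are polynomial in the currents, the ghosts and their covariant derivatives, and are taken modulo the equations of motion. The BRST charge and the derivative along the line act on them as
\begin{equation}
Q_y=Q+[\Lambda,\cdot\,],\qquad D=\partial_\sigma+[A_\sigma,\cdot\,],
\end{equation}
with graded brackets. These operators commute and $Q_y^2=0$, because the central terms drop out of commutators. The terms with most derivatives show that $D$ is injective outside $\cO^0_0$. Complexes of this kind were studied at dimension zero in \cite{Mikhailov}.

For $W=V$ we call an insertion {\it graded} if each operator of $\mathbb{Z}_4$ grade $k$ multiplies a matrix of grade $k$. The following facts are proved in appendix \ref{app}.
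\begin{itemize}
\item[(H1)] $Q_y$ is injective on $\cO^0_1$, and every closed element of $\cO^1_1$ is exact.
\item[(H2)] For $W=V$, the closed graded elements of $\cO^2_0$ are spanned by $\lambda^2$, $\hl^2$ and $Q_y\hl$.
\item[(H3)] For $W=V$, a closed graded element of $\cO^0_2$ that is neutral under both ghost numbers vanishes.
\item[(H4)] For $W=V\otimes V$ and generic $y_1,y_2$, every closed element of $\cO^1_0$ is exact.
\end{itemize}

The restriction to graded insertions comes from a symmetry. Rotate the worldsheet by $\pi$ and act with $\Omega^{-1}$ on all fields. The rotation reverses the contour, which amounts to replacing the connection by minus its supertranspose, or equivalently by its image under $\Omega$. In the second factor of \eqref{dressed}, both $O_k$ and the sign function change sign. The action and $Q$ are invariant, and we average the counterterms so that the scheme is too. A line with graded couplings is therefore invariant under this symmetry, and its anomalies are graded.

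\paragraph{BRST invariance.} We extend the descent argument used in \cite{Berk1} for the first non-local charge. Suppose that we have found $\kappa$ and graded couplings for which the anomaly is $\hbar^n\cA+O(\hbar^{n+1})$, with $n\geq1$ and $\cA\in\cO^1_1$. The Wess--Zumino consistency condition reads
\begin{equation}
Q_y\cA=D\cA',\qquad \cA'\in\cO^2_0 .
\end{equation}
Since $D$ is injective, $\cA'$ is closed and graded. By (H2) it is a combination of $\lambda^2$, $\hl^2$ and $Q_y\hl$.

A shift of $\kappa$ at order $\hbar^n$ adds arbitrary multiples of $b$ and $\bar b$ to $\cA$. By \eqref{descent} we can choose it to remove $\lambda^2$ and $\hl^2$ from $\cA'$. After subtracting a multiple of the total derivative $D\hl$, the anomaly is closed. By (H1) it equals $Q_yZ$ for a unique $Z\in\cO^0_1$, which is graded by uniqueness. A shift of the couplings proportional to $\hbar^nZ$ cancels it.

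By induction we obtain a line $V(y)$ that is invariant to all orders. At each order its couplings and parameters $\kappa$ are Laurent polynomials in $y$.

\paragraph{Conservation.} As in \cite{Puletti}, we deduce conservation from BRST invariance. Let $\hbar^nF$ be the leading term of the insertion that represents $\partial_{\tau_0}\T[V(y)]$. The line is invariant for every $\tau_0$, so $Q_yF=DF'$ with $F'\in\cO^1_1$ closed. By (H1), $F'=Q_yZ$ with $Z$ graded. Then $F-DZ$ is closed and vanishes by (H3). Hence $V(y)$ is conserved to all orders.

\subsection{Commutativity}\label{sec:comm}

Consider $V(y_1)\star V(y_2)$ and $V(y_2)\star V(y_1)$ as lines on the same space $V\otimes V$, whose first factor carries $y_1$. They are both invariant, and they have the same $\kappa$ and the same classical limit. Suppose that their connections differ by $\hbar^nZ+O(\hbar^{n+1})$. Subtracting their Ward identities gives $Q_yZ=DZ'$, with $Z'\in\cO^1_0$ closed.

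For generic $y_1,y_2$, (H4) gives $Z'=Q_ym$ for a constant matrix $m$, rational in $y_1,y_2$. Then (H1) gives $Z=Dm=[A_\sigma,m]$, so the difference is removed by a conjugation. By induction the two lines are conjugate by a matrix $\cR=1+\hbar\rho+O(\hbar^2)$. Their characters agree for generic $y_1,y_2$, hence for all values, and
\begin{equation}\label{comm}
\big[\T[V(y_1)],\T[V(y_2)]\big]=0 .
\end{equation}

We need the pole of $\rho$. For representations of $psl(4|4)$, reversing the order of fusion conjugates the couplings by $1+r$ at tree level. The matrix $r$ is $G_0$-invariant and is given in \cite{MSN2} and in equation (2.21) of \cite{Ben1}. Near $y_1=y_2$ it reads
\begin{equation}\label{rpole}
r=\hbar\,\frac{C}{v_1-v_2}+\text{regular},
\end{equation}
where $C$ is the tensor Casimir. The overall sign depends on ordering conventions. It can be absorbed in the sign of $\hbar$, which does not affect \eqref{Hirota}.

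In $V\otimes V$, the central terms and the second factor of \eqref{dressed} only add contributions that act as the identity on one of the two factors. Modulo such terms $C$ is the graded permutation $P$, and $\hbar\rho-r$ commutes with the classical couplings. For generic $y_1,y_2$ these generate the action of $sl(4|4)$ on each factor separately (see step 1 below). There is no invariant in $\End V/\mathbb{C}1$, so
\[
\rho=\frac{P}{v_1-v_2}+m_1\otimes1+1\otimes m_2+\text{regular}.
\]
By $G_0$-invariance, $m_1$ and $m_2$ are combinations of $1$ and $B$. The commutator of $\rho$ with the classical couplings is regular, because fusion is. The same holds for the first term of $\rho$, so the coefficients of $B$ are regular. Finally we normalize $\cR$ to be one on the tensor square of an even highest weight vector of $V$. This gives
\begin{equation}\label{rho}
\rho=\frac{P-1}{v_1-v_2}+\text{regular}.
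\end{equation}

\section{Derivation of the Hirota equation to all orders}

\subsection{The exact singularities of fusion}

Take $n$ fundamental lines with parameters $y_1,\dots,y_n$. By a {\it product} we mean their fusion for some choice of order and of brackets. We let all products act on $V^{\otimes n}$, with $y_j$ carried by the $j$-th factor. By \eqref{fusion} and \eqref{comm} they all define the same operator, so they have the same character.

We expand around base points $y^0_j$ whose fourth powers differ from $0$ and $1$. Any two base points are taken to be either equal or to have different fourth powers. Let $\cS$ be the ring of formal power series in $\hbar$ and the $y_j-y_j^0$. A matrix is {\it regular} if its entries are in $\cS$. Let $e\in V^{\otimes n}$ be the $n$-th power of an even highest weight vector. Its $G_0$-weight has multiplicity one.

\paragraph{The pole formula.} {\it There is a coordinate $\nu=v+O(\hbar)$ with the following property. For any two products $L$ and $L'$ there is a unique matrix $\cR$, with entries in the fraction field of $\cS$, that conjugates $L$ into $L'$ and fixes $e$. Its lowest common denominator is
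\begin{equation}\label{poles}
\prod(\nu_j-\nu_k+\hbar),
\end{equation}
where the product runs over the pairs with the same base point such that $j$ precedes $k$ in $L$ and follows it in $L'$.}

\medskip
The proof has four steps. The block form used in the third one is borrowed from the theory of generalized matrix algebras \cite{BC}.

\paragraph{Step 1: the classical couplings.} The classical couplings of $J_1$ are $\sum_jy_jt^{(j)}$ with $t\in\g_1$. Their repeated brackets give $\sum_jy_j^mt^{(j)}$ for all $m\geq1$ and all $t\in sl(4|4)$ of grade $m$. Where the $y_j^4$ are distinct, polynomial interpolation isolates each $t^{(j)}$, so the couplings generate all matrices.

Now allow a single difference $\delta=v_j-v_k$ to vanish. Interpolation shows that the classical couplings generate the same algebra as
\[
t^{(j)}+t^{(k)},\qquad \delta\,t^{(j)},\qquad t^{(l)}\quad(l\neq j,k),
\]
with $t\in sl(4|4)$. Write $V^{\otimes n}=E_+\oplus E_-$ for the eigenspaces of $P_{jk}$. The symmetric and antisymmetric squares of $V$ are irreducible and inequivalent, and $t^{(j)}$ mixes them in both directions. The algebra therefore consists of all block matrices whose off-diagonal blocks are divisible by $\delta$.

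\paragraph{Step 2: distinct parameters.} Let $\mathfrak p$ be a prime ideal of $\cS$ that contains $\hbar$ but no difference $y_j-y_k$. By step 1 and Nakayama's lemma, the couplings of any product generate the full matrix algebra over the local ring $\cS_{\mathfrak p}$. The supertrace form is non-degenerate, so the character determines the relations among the couplings. Sending the couplings of $L$ to those of $L'$ thus defines an automorphism of the matrix algebra, and over a local ring it is inner.

Hence $\cR$ exists, is unique up to a scalar, and is invertible over $\cS_{\mathfrak p}$. It commutes with $G_0$, so it can be normalized by $\cR e=e$ without losing this property. Taking $\mathfrak p=(\hbar)$ shows that $\cR=1+O(\hbar)$. Its first-order term is the sum of the matrices $\rho$ over the pairs whose order is reversed.

\paragraph{Step 3: coinciding parameters.} Let $\mathfrak p=(\hbar,\delta)$, where $\delta=v_j-v_k$ for a pair with the same base point. The completion $\hat\cS$ of $\cS_{\mathfrak p}$ is a ring of power series in $\hbar$ and $\delta$ over a field, and has unique factorization.

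The couplings of all products satisfy the same relations. They generate a single $\hat\cS$-algebra, embedded in the matrices in different ways that agree modulo $\hbar$. By step 1, its image modulo $\hbar$ contains the matrix units of $\End E_+$ and $\End E_-$. These lift to the algebra because $\hat\cS$ is complete. After a change of basis equal to one modulo $\hbar$, the algebra of each product therefore takes the form
\begin{equation}\label{block}
\begin{pmatrix}\End E_+&I_+\,\Hom(E_-,E_+)\\ I_-\,\Hom(E_+,E_-)&\End E_-\end{pmatrix},
\end{equation}
where $I_\pm$ are ideals of $\hat\cS$ that reduce to $(\delta)$ modulo $\hbar$.

In these bases $\cR$ commutes with the matrix units, so it is a scalar on each block. The first scalar is invertible since $\cR e=e$. Up to this factor $\cR=\mathrm{diag}(1,c)$, and
\begin{equation}\label{ideals}
I_-'=c\,I_-,\qquad I_+'=c^{-1}I_+ .
\end{equation}
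By \eqref{rho}, the coefficient of $\hbar$ in $c$ has polar part $-2/\delta$ if $j$ precedes $k$ in $L$ and follows it in $L'$. It has polar part $+2/\delta$ in the opposite case, and no pole if the order is unchanged.

Take first two products that differ only by the replacement of $V(y_j)\star V(y_k)$ with $V(y_k)\star V(y_j)$. Then $c$ is not a unit. An ideal that reduces to $(\delta)$ contains an irreducible element $\delta+O(\hbar)$. Either this element generates the ideal, or the elements of the ideal have no common factor. If both $I_-$ and $I'_-$ had no common factor, \eqref{ideals} would make $c$ a unit. So one of them is principal, and then so is the other:
\begin{equation}
I_-=(f),\qquad I_-'=(f'),\qquad c=\text{unit}\times\frac{f'}{f}.
\end{equation}
Here $f$ and $f'$ are coprime and equal to $\delta$ modulo $\hbar$. The same argument applies to $I_+$, and unique factorization gives $I_+=(f')$ and $I_+'=(f)$. In particular the fused line is exactly reducible at $f=0$ and at $f'=0$.

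By \eqref{ideals}, the ideal $I_+I_-=(ff')$ is the same for all products. Every product therefore has $\{I_+,I_-\}=\{(f),(f')\}$. For any two products, $c$ is a unit times $f'/f$, $f/f'$ or $1$. These three cases are distinguished by the polar part at first order. So the denominator of $\cR$ at $\mathfrak p$ is $f$ or $f'$ when the pair is reversed, according to its initial order, and it is trivial otherwise.

\paragraph{Step 4: the denominator.} By step 2 the denominator of $\cR$ is not divisible by $\hbar$. Each of its irreducible factors lies, together with $\hbar$, in a prime ideal of height two. By step 2 again, this ideal is one of those considered in step 3.

For the exchange of two lines with the same base point, the denominator is thus a unit times $v_1-v_2$ modulo $\hbar$. By the implicit function theorem we can write it as $f=h(v_1)-v_2$, with $h(v)=v+\hbar h_1(v)+O(\hbar^2)$. The denominator of $\cR^{-1}$ is $f'=v_1-h(v_2)$. The first-order pole of $f'/f$ is $-2h_1/\delta$, so $h_1=1$. We define $\nu$ by
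\begin{equation}\label{nu}
\nu(h(v))=\nu(v)+\hbar .
\end{equation}
At order $\hbar^{m+1}$ this equation gives the derivative of the $m$-th coefficient of $\nu$ in terms of lower ones, so it can be solved. Then $f$ is a unit times $\nu_1-\nu_2+\hbar$.

For general $n$, the matrix $\cR$ between the two special products of step 3 is the two-body matrix, by universality. So $f$ is the two-body denominator, and \eqref{poles} follows.

\medskip
We note that the coefficients of $h$ are rational in $y$. Indeed those of the two-body matrix $\cR$ are rational by section \ref{sec:comm}, and the vanishing of the residue of $f\cR$ at order $\hbar^{m+1}$ fixes the $m$-th coefficient of $h$. By \eqref{nu}, the coefficients of $d\nu/dy$ are rational as well.

\subsection{Transfer matrices in higher representations}

We now adapt Drinfeld's functor \cite{Drinfeld} to line operators. The idea of building the Hecke action from normalized intertwiners is taken from \cite{KKK}.

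Let all base points be equal, and let $\cM_n=V^{\otimes n}\otimes\cS$ be the product in the order $1,\dots,n$, with brackets nested to the left. Let $\cR_i$ conjugate it into the product in which the lines $i$ and $i+1$ are exchanged. Let $\pi_i$ exchange the variables $\nu_i$ and $\nu_{i+1}$, and put
\begin{equation}
\varphi_i=\pi_i\,P_{i,i+1}\,\cR_i .
\end{equation}
These operators commute with the couplings, permute the variables and fix $e$. By the uniqueness in the pole formula, they satisfy the relations of the symmetric group $S_n$.

By \eqref{poles}, $(\nu_i-\nu_{i+1}-\hbar)\varphi_i$ preserves $\cM_n$. At $\nu_i=\nu_{i+1}$ the matrix $P_{i,i+1}\cR_i$ commutes with the couplings. Both ideals in \eqref{block} become $(\hbar)$ there, so this matrix is a scalar, equal to one by our normalization. It follows that
\begin{equation}\label{si}
s_i=\frac{1}{\nu_i-\nu_{i+1}}\Big((\nu_i-\nu_{i+1}-\hbar)\,\varphi_i+\hbar\Big)
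\end{equation}
preserves $\cM_n$. This is the standard divided difference realization of the degenerate affine Hecke algebra. The $s_i$ satisfy the relations of $S_n$, and
\begin{equation}\label{Hecke}
s_i\nu_i=\nu_{i+1}s_i+\hbar,\qquad s_i\nu_j=\nu_js_i\quad(j\neq i,i+1).
\end{equation}
Let $\mathcal H_n$ be the algebra generated by $\cS$ and the $s_i$. It commutes with the couplings. Its relations are invariant under reversal of all products, so we may let it act on $\cM_n$ from the right.

Modulo the maximal ideal of $\cS$, the $s_i$ act on $V^{\otimes n}$ as graded permutations. By averaging over $S_n$, we can lift $V^{\otimes n}$ to an $S_n$-invariant subspace of $\cM_n$. A basis of this subspace is a basis of $\cM_n$ over $\cS$. Hence
\begin{equation}\label{proj}
\cM_n\simeq V^{\otimes n}\otimes_{S_n}\mathcal H_n .
\end{equation}

Let $\mathbb H_n$ be the usual degenerate affine Hecke algebra over $\mathbb{C}$, generated by $S_n$ and commuting elements $\xi_i$, with $\xi_{i+1}=s_i\xi_is_i+s_i$ and $[s_i,\xi_j]=0$ for $j\neq i,i+1$. Let $U$ be a finite-dimensional $\mathbb H_n$-module on which the symmetric polynomials in the $\xi_i$ act as scalars. For $\nu$ in the formal neighbourhood of the base point, the substitution
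\begin{equation}
\nu_i=\nu-\hbar\,\xi_i
\end{equation}
satisfies \eqref{Hecke}. It makes the power series with values in $U$ into an $\mathcal H_n$-module $U_\nu$. We define
\begin{equation}
L_\nu(U)=\cM_n\otimes_{\mathcal H_n}U_\nu .
\end{equation}
This construction has four properties.

\begin{itemize}
\item[(a)] $L_\nu(U)$ is an invariant and conserved line. By \eqref{proj} its underlying space is $V^{\otimes n}\otimes_{S_n}U$, and its couplings are power series in $\hbar$. They reduce to those of $A(y)$ at $\hbar=0$. Its parameters $\kappa$ are symmetric in the $\nu_i$, so they are scalars. The Ward identities are inherited from $\cM_n$.

\item[(b)] $\T[L_\nu(U)]$ is additive on exact sequences of modules. Indeed, by \eqref{proj} a submodule of $U$ makes the couplings block triangular, with the lines of the submodule and of the quotient as diagonal blocks.

\item[(c)] $\T[L_\nu(U)]\,\T[L_\nu(U')]=\T[L_\nu(U\circ U')]$, where $U\circ U'$ is induced from $\mathbb H_n\otimes\mathbb H_m$ to $\mathbb H_{n+m}$. To see this, note that $\cM_n\star\cM_m$ and $\cM_{n+m}$ differ only by brackets. By \eqref{poles} the matrix relating them is regular, and so is its inverse. By uniqueness it intertwines the $\varphi_i$ with $i\neq n$, hence the actions of $\mathcal H_n$ and $\mathcal H_m$. Tensoring with $U_\nu\otimes U'_\nu$ gives $L_\nu(U)\star L_\nu(U')\simeq L_\nu(U\circ U')$.

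\item[(d)] The operators $\T[L_\nu(U)]$ and $\T[L_{\nu'}(U')]$ commute. If the two base points have different fourth powers, \eqref{poles} gives a regular isomorphism between $\cM_n\star\cM_m$ and $\cM_m\star\cM_n$, and we conclude as in (c). The construction involves $\nu$ only through $d\nu/dy$ and its derivatives, so the couplings of $L_\nu(U)$ are rational in $y$ at each order. The identity therefore extends to all allowed values of $y$ and $y'$.
\end{itemize}

\subsection{The Hirota equation}

The irreducible representation of $S_{as}$ with a rectangular diagram of $a$ rows and $s$ columns extends to a module $U_{a,s}(k)$ of $\mathbb H_{as}$, on which $\xi_1=k+(a-s)/2$. We define
\begin{equation}
\T_{a,s}(u)=\T[L_\nu(U_{a,s}(0))],\qquad u=\frac{2\nu}{\hbar}.
\end{equation}
Replacing $U_{a,s}(0)$ by $U_{a,s}(k)$ shifts $u$ by $-2k$. The underlying space of this line is $V_{a,s}$, which vanishes when $a,s\geq5$ \cite{BR}. Together with (a) and (d), this proves the first two parts of the result.

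The classes of finite-dimensional modules modulo exact sequences form a commutative ring under induction. In this ring one has the determinant formula \cite{Cherednik,AS,BaCi}
\begin{equation}
[U_{a,s}(0)]=\det_{1\leq i,j\leq a}\left[U_{1,s-i+j}\left(\tfrac{a+1-i-j}{2}\right)\right],
\end{equation}
with $[U_{1,0}]=1$ and $[U_{1,s}]=0$ for $s<0$. By (b) and (c) it becomes an identity between line operators:
\begin{equation}\label{CBR}
\T_{a,s}(u)=\det_{1\leq i,j\leq a}\T_{1,s-i+j}(u+i+j-a-1).
\end{equation}
This is the analogue of the Bazhanov--Reshetikhin formula for lattice models \cite{BaRe}.

The entries commute, so we may apply the Desnanot--Jacobi identity to the determinant for $\T_{a+1,s}(u)$. Deleting the first row and column gives $\T_{a,s}(u+1)$. Deleting the last row and column gives $\T_{a,s}(u-1)$. The two mixed deletions give $\T_{a,s\pm1}(u)$, and deleting all four gives $\T_{a-1,s}(u)$. Therefore
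\begin{equation}
\T_{a+1,s}(u)\T_{a-1,s}(u)=\T_{a,s}(u+1)\T_{a,s}(u-1)-\T_{a,s+1}(u)\T_{a,s-1}(u),
\end{equation}
which is \eqref{Hirota}. This completes the derivation.

\subsection{The T-shaped lattice}

Our operators live on the L-shaped lattice of finite-dimensional representations. The T-shaped lattice of \cite{GKV} is reached by the algebraic re-expansion of \cite{GKT,GKLT}, which we now apply to our solution. Consider a joint eigenvalue of the $\T_{a,s}$ that has a semi-classical expansion. Assume that its classical monodromy has distinct eigenvalues $(\mu_1,\dots,\mu_4|\mu'_1,\dots,\mu'_4)$.

By \eqref{CBR}, the $\T_{a,s}$ are the contiguous minors of the infinite matrix $M_{ij}=\T_{1,j-i}(u+i+j)$. We have $\T_{5,s}=0$ for $s\geq5$. For $s\geq4$, $\T_{4,s}$ is invertible, with classical value $\prod_k\mu_k^{s-4}\prod_{k,l}(\mu_k-\mu'_l)$ \cite{BR}. In the region $j>i$, all rows of $M$ thus satisfy the same fourth-order recursion in $j$. Its classical characteristic roots are the $\mu_k$. They are simple, so there is a basis of formal solutions with $\beta_k(j+1)/\beta_k(j)=\mu_k+O(\hbar)$. We can then write $M_{ij}=\sum_{k=1}^4\alpha_k(i)\beta_k(j)$ for $j>i$. For all integers $i,j$ we put
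\begin{equation}\label{Thook}
\tilde\T_{1,j-i}(u+i+j)=M_{ij}-\sum_{k=3,4}\alpha_k(i)\beta_k(j),
\end{equation}
and we define $\tilde\T_{a,s}$ by \eqref{CBR} for all $s\in\mathbb{Z}$. These functions satisfy \eqref{Hirota}.

On each side of the diagonal, \eqref{Thook} agrees with a matrix of rank two. The matrix defining $\tilde\T_{a,s}$ therefore has rank at most $2+\max(a-|s|,0)$. So $\tilde\T_{a,s}=0$ when $a\geq3$ and $|s|\geq3$, which is the boundary condition of the T-shaped lattice. This is a statement about eigenvalues: we have not constructed line operators in infinite-dimensional representations.

\section{Extensions and conclusion}

We have constructed commuting, conserved and BRST invariant transfer matrices for the pure spinor string on $AdS_5\times S^5$, and shown that they satisfy the Hirota equation to all orders. The only quantitative information about fusion that was needed is the pole \eqref{rpole}. Loop corrections change the couplings of the lines and the relation between $u$ and $y$, but they cannot change the form of the equation.

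The derivation is perturbative, and it excludes the branch points $y=0,\infty$ of the Zhukovsky map as well as the points $y^4=1$. It does not give the analyticity and gluing conditions of the quantum spectral curve, nor the relation between the T-functions and the energy. These are still needed for a complete worldsheet derivation of the spectrum.

The pole formula and the Hecke action use little of the model. They require a commuting family of conserved fundamental lines, the classical algebra of step 1, and a non-zero pole in the $r$-matrix. We expect the argument to apply to the sigma models on $PSL(n|n)$, for which the first-order result is known \cite{Ben3} and which are relevant to $AdS_3\times S^3$. This would require a substitute for (H1)--(H4). The background $AdS_4\times CP^3$ would also need an orthosymplectic version of the algebraic construction.

\appendix

\section{Cohomology computations}\label{app}

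The operator $Q_y$ preserves the worldsheet spin. Opposite spins are related by parity, so we only treat non-negative spins. We assign degree $k$ to $J_k$, degree four to $w$, and degree zero to $\lambda$, $\hl$ and $\nabla$.

\paragraph{Proof of (H1).} By \eqref{QJ}, the only terms of $Q_y$ that lower the degree do so by one. In ten-dimensional notation, and up to normalization, they are
\begin{equation}
Q_0w_\alpha=J_{3\alpha},\quad Q_0J_{3\alpha}=(\gamma_m\lambda)_\alpha J_2^m,\quad Q_0J_2^m=\lambda\gamma^mJ_1,\quad Q_0J_1^\alpha=\nabla\lambda^\alpha .
\end{equation}
The differential $Q_0$ is $SO(10)$-covariant, and acts neither on $\hl$ nor on the matrix indices. The operators of dimension one and spin one that do not contain $\hl$ decompose as follows:
\[
\begin{array}{ll|ll}
\multicolumn{2}{c|}{\text{ghost number }0}&\multicolumn{2}{c}{\text{ghost number }1}\\ \hline
 & & w\lambda\lambda & \\
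w\lambda & 1+45 & \lambda J_3 & 1+45+210\\
J_3 & \overline{16} & \lambda J_2 & \overline{16}+144\\
J_2 & 10 & \lambda J_1 & 10+120+126\\
J_1 & 16 & \nabla\lambda & 16
\end{array}
\]
The map $Q_0$ embeds each entry on the left in the entry next to it. It is injective on the operators $w\lambda\lambda$, where it replaces $w$ by $J_3$. It does not vanish identically on $\lambda J_3$ or on $\lambda J_2$, so it is injective on the $210$ and the $144$. It is injective on the $120$ and the $126$, because $\lambda\gamma^{mnp}\nabla\lambda$ and $\lambda\gamma^{mnpqr}\nabla\lambda$ are non-zero. The remaining operators of ghost number one are $\hl$ times an entry on the left, and $Q_0$ is injective on them. Hence $Q_0$ has no cohomology at ghost numbers zero and one.

The term of lowest degree in a $Q_y$-closed operator is $Q_0$-closed. At ghost number zero it therefore vanishes. At ghost number one it can be removed by subtracting a $Q_y$-exact operator, and this process ends because the degree is at most four. It involves no division by a function of $y$.

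\paragraph{Proof of (H2).} The bilinears in $\lambda$ form the $126$ of $SO(10)$, which decomposes under $G_0$ as $(1,1)+(5,5)+(10,10)$. Only the singlet can multiply a matrix of grade two. The same holds for $\hl$. The mixed bilinears must multiply $\g_0$, and they contain each of its two summands once. The general graded element is thus
\begin{equation}
(c_1+c_2B)\lambda^2+(c_3+c_4B)\hl^2+(c_5+c_6B)\{\lambda,\hl\}.
\end{equation}
Here $Q_y$ is the bracket with $\Lambda$. The terms cubic in $\lambda$ and in $\hl$ give $c_2=c_4=0$. Since $[\lambda,\{\lambda,\hl\}]=[\lambda^2,\hl]=0$, the term quadratic in $\lambda$ and linear in $\hl$ is then proportional to $c_6B\lambda\{\lambda,\hl\}$. The matrix $\lambda$ is generically invertible, so $c_6=0$. Finally $Q_y\hl=y\{\lambda,\hl\}+2y^{-1}\hl^2$.

\paragraph{Proof of (H3).} At spin zero, the equations of motion reduce every operator to a sum of products of a spin $1$ current and a spin $-1$ current. We order the terms by the degree of the first factor. The injectivity of $Q_0$ shows that a closed operator vanishes.

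At spin two, write $F=\sum_aF_a\,\Phi_a$, where the $F_a$ are matrices and the $\Phi_a$ form a basis of operators of definite degree. The part of $Q$ linear in $\hl$ strictly raises the degree, and pure spinors span $\g_3$. The terms linear in $\hl$ in $Q_yF=0$ therefore express $[t,F_a]$, for every $t\in\g_3$, through coefficients of lower degree. All sufficiently long repeated brackets with $\g_3$ thus annihilate the $F_a$. The long brackets of elements of $\g_3$ span $sl(4|4)$, so each $F_a$ is a multiple of the identity.

The identity has grade two. Hence $F$ is a $G_0$-singlet of degree two or six, of the form $\nabla J_2$, $J_1J_1$, $J_3J_3$ or $J_2\,w\lambda$. There is no such singlet. Indeed $J_2$ transforms in $(5,1)+(1,5)$, the ghost currents transform in $(1,1)+(10,1)+(1,10)+(5,5)$, and the antisymmetric square of $(4,4)$ is $(10,1+5)+(1+5,10)$.

\paragraph{Proof of (H4).} After rescaling $\lambda$ and $\hl$ separately, $Q_y$ acts on the dimension zero operators as the bracket with
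\begin{equation}
\hl^{(1)}+\lambda^{(2)}+q\,\big(\lambda^{(1)}+\hl^{(2)}\big),\qquad q=y_1/y_2 .
\end{equation}
The complex $\cO^0_0\to\cO^1_0\to\cO^2_0$ is finite-dimensional and polynomial in $q$. Exactness at $q=0$ therefore implies exactness for generic $q$.

At $q=0$ we have the $G_0$-invariant part of a tensor product of two complexes. One consists of the polynomials in $\lambda$ with values in $\End V$, with differential $[\lambda,\cdot\,]$. The other is its analogue for $\hl$. In each of them the cohomology at ghost number zero is spanned by the identity, because $\g_1$ and $\g_3$ each generate $sl(4|4)$. By the K\"unneth formula, it remains to show that each factor has no $G_0$-invariant cohomology at ghost number one. The invariant elements are spanned by $\lambda$ and $B\lambda$. The second is exact, since $[B,\lambda]=2B\lambda$. The first is not closed, since $\lambda^2\neq0$. The same argument applies to $\hl$.

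\begin{thebibliography}{99}

\bibitem{Maldacena} J.~M.~Maldacena, Adv.\ Theor.\ Math.\ Phys.\ {\bf 2} (1998) 231 [hep-th/9711200].

\bibitem{Review} N.~Beisert {\it et al.}, Lett.\ Math.\ Phys.\ {\bf 99} (2012) 3 [arXiv:1012.3982].

\bibitem{GKV} N.~Gromov, V.~Kazakov and P.~Vieira, Phys.\ Rev.\ Lett.\ {\bf 103} (2009) 131601 [arXiv:0901.3753].

\bibitem{QSC} N.~Gromov, V.~Kazakov, S.~Leurent and D.~Volin, Phys.\ Rev.\ Lett.\ {\bf 112} (2014) 011602 [arXiv:1305.1939].

\bibitem{TBA} D.~Bombardelli, D.~Fioravanti and R.~Tateo, J.\ Phys.\ A {\bf 42} (2009) 375401; N.~Gromov, V.~Kazakov, A.~Kozak and P.~Vieira, Lett.\ Math.\ Phys.\ {\bf 91} (2010) 265; G.~Arutyunov and S.~Frolov, JHEP {\bf 0905} (2009) 068.

\bibitem{Ben1} R.~Benichou, JHEP {\bf 1110} (2011) 112 [arXiv:1108.4927].

\bibitem{Ben2} R.~Benichou, ``The Hirota equation for string theory in $AdS_5\times S^5$ from the fusion of line operators,'' arXiv:1202.0084.

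\bibitem{Berk1} N.~Berkovits, JHEP {\bf 0503} (2005) 041 [hep-th/0411170].

\bibitem{MSN1} A.~Mikhailov and S.~Sch\"afer-Nameki, arXiv:0706.1525.

\bibitem{MSN2} A.~Mikhailov and S.~Sch\"afer-Nameki, Nucl.\ Phys.\ B {\bf 802} (2008) 1 [arXiv:0712.4278].

\bibitem{Puletti} V.~Giangreco M.~Puletti, JHEP {\bf 0809} (2008) 070 [arXiv:0808.0282].

\bibitem{BLZ} V.~V.~Bazhanov, S.~L.~Lukyanov and A.~B.~Zamolodchikov, Commun.\ Math.\ Phys.\ {\bf 177} (1996) 381 [hep-th/9412229].

\bibitem{Runkel} I.~Runkel, ``Perturbed defects and T-systems in conformal field theory,'' arXiv:0711.0102.

\bibitem{ARW} F.~Ambrosino, I.~Runkel and G.~M.~T.~Watts, arXiv:2504.05277.

\bibitem{CWY} K.~Costello, E.~Witten and M.~Yamazaki, ``Gauge theory and integrability, I,'' arXiv:1709.09993.

\bibitem{BP} N.~Berkovits and R.~S.~Pitombo, arXiv:2401.03976.

\bibitem{Magro} M.~Magro, JHEP {\bf 0901} (2009) 021 [arXiv:0810.4136].

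\bibitem{Vallilo} B.~C.~Vallilo, JHEP {\bf 0403} (2004) 037 [hep-th/0307018].

\bibitem{Berk2} N.~Berkovits, JHEP {\bf 0502} (2005) 060 [hep-th/0409159].

\bibitem{PS} O.~Piguet and S.~P.~Sorella, {\it Algebraic Renormalization}, Lect.\ Notes Phys.\ M {\bf 28}, Springer (1995).

\bibitem{Mikhailov} A.~Mikhailov, ``Pure spinors in AdS and Lie algebra cohomology,'' arXiv:1207.2441.

\bibitem{BC} J.~Bella\"iche and G.~Chenevier, {\it Families of Galois representations and Selmer groups}, Ast\'erisque {\bf 324} (2009), chapter 1.

\bibitem{Drinfeld} V.~G.~Drinfeld, ``Degenerate affine Hecke algebras and Yangians,'' Funct.\ Anal.\ Appl.\ {\bf 20} (1986) 58.

\bibitem{KKK} S.-J.~Kang, M.~Kashiwara and M.~Kim, Invent.\ Math.\ {\bf 211} (2018) 591 [arXiv:1304.0323].

\bibitem{BR} A.~Berele and A.~Regev, Adv.\ Math.\ {\bf 64} (1987) 118.

\bibitem{Cherednik} I.~V.~Cherednik, ``An analogue of the character formula for Hecke algebras,'' Funct.\ Anal.\ Appl.\ {\bf 21} (1987) 172.

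\bibitem{AS} T.~Arakawa and T.~Suzuki, J.\ Algebra {\bf 209} (1998) 288.

\bibitem{BaCi} D.~Barbasch and D.~Ciubotaru, ``Ladder representations of $GL(n,\mathbb{Q}_p)$,'' arXiv:1409.1367.

\bibitem{BaRe} V.~Bazhanov and N.~Reshetikhin, J.\ Phys.\ A {\bf 23} (1990) 1477.

\bibitem{GKT} N.~Gromov, V.~Kazakov and Z.~Tsuboi, JHEP {\bf 1007} (2010) 097 [arXiv:1002.3981].

\bibitem{GKLT} N.~Gromov, V.~Kazakov, S.~Leurent and Z.~Tsuboi, JHEP {\bf 1101} (2011) 155 [arXiv:1010.2720].

\bibitem{Ben3} R.~Benichou, JHEP {\bf 1101} (2011) 066 [arXiv:1011.3158].

\end{thebibliography}
\end{document}
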